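\documentclass{amsart}

\usepackage{amsmath,amssymb,enumerate}
\usepackage{mathptmx}
\usepackage{microtype}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\ann}{\operatorname{ann}}
\newcommand{\coh}{\operatorname{coh}}
\newcommand{\dbcat}{\mathsf{D}^{\mathsf b}}
\newcommand{\dqc}{\mathsf{D}_{\mathsf{qc}}}
\newcommand{\dsing}{\mathsf{D}_{\mathsf{sg}}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Kos}{\operatorname{Kos}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\lotimes}{\otimes^{\mathbf L}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\rmod}{\operatorname{mod}}
\newcommand{\Spec}{\operatorname{Spec}}
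\newcommand{\thick}{\operatorname{thick}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\mcO}{\mathcal{O}}

\begin{document}

\title[Differential forms and generators]{Differential forms and \\ generators for module categories}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $R$ be a locally complete intersection ring, essentially of finite type over a field of characteristic zero. It is proved that the module of K\"ahler differential forms on $R$ generates the category of finitely generated $R$-modules, and strongly generates the bounded derived category and the singularity category. The same holds for monomial, normal toric and generic determinantal rings. For an arbitrary affine algebra, K\"ahler forms detect regularity, and the tensor powers of the cotangent bundle of any resolution of singularities yield a generator.
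\end{abstract}

\maketitle

\section{Introduction}
The subject of this paper is the problem of naming a generator for the bounded derived category $\dbcat(\rmod R)$ of a commutative Noetherian ring $R$. Generators are meant in the sense of Bondal and Van den Bergh~\cite{BVdB}: every object should be obtainable from the given one by shifts, finite sums, summands and cones. The generator is strong if the number of cones needed is bounded.

Existence is known in great generality. Iyengar and Takahashi~\cite{IT19} proved that there is a generator as soon as the regular locus of each $R/\fp$ is open, and Aoki~\cite{Aoki} that there is a strong one when $R$ is quasi-excellent of finite dimension; see also \cite{IT16,DLT}. These generators are assembled by induction and depend on many choices. In prime characteristic, Ballard, Iyengar, Lank, Mukhopadhyay and Pollitz~\cite{BILMP} discovered a canonical one. When $R$ is $F$-finite, each high Frobenius pushforward of $R$ is a generator, and the first one suffices if $R$ is locally complete intersection. To our knowledge no module was known to play this role in characteristic zero. We show that differential forms do.

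For an algebra $R$ essentially of finite type over a field $k$, set
\[
\Omega^{i}_{R}=\textstyle\bigwedge^{i}_{R}\Omega_{R/k}\qquad\text{and}\qquad \Omega^{*}_{R}=\bigoplus_{i\geqslant 0}\Omega^{i}_{R}\,.
\]
The $R$-module $\Omega^*_R$ is finitely generated. The main result, proved in Section~\ref{sec:kahler}, is the following.

\begin{theorem}
\label{thm:main}
Let $R$ be an algebra essentially of finite type over a field of characteristic zero. Assume that for each $\fp\in\Spec R$ one of the conditions below holds.
\begin{enumerate}[\quad\rm(1)]
\item The local ring $R_\fp$ is a complete intersection.
\item More generally, $R_\fp$ deforms to a cone, in the sense of~\ref{ss:cones}.
\item The local ring $R_\fp$ is dominant, in the sense of~\cite{Takahashi}.
\end{enumerate}
Then $\Omega^*_R$ is a generator for the abelian category $\rmod R$, and a strong generator for the triangulated categories $\dbcat(\rmod R)$ and $\dsing(R)$.
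\end{theorem}

Here $\dsing(R)$ is the singularity category. The ring need not be reduced, and its singularities need not be isolated. Besides all locally complete intersections, the theorem covers monomial quotients of polynomial rings, normal affine semigroup rings and generic determinantal rings; see Remark~\ref{rem:examples}. The higher exterior powers are indispensable, since for a reduced complete intersection $\Omega^1_R$ has projective dimension at most one. So is the hypothesis on the characteristic; see Remark~\ref{rem:charp}.

We do not know whether Theorem~\ref{thm:main} is true with no condition on the local rings. The next two results need none. The first is a counterpart of Kunz's theorem~\cite{Kunz}; for a different one, in terms of alterations, see \cite{MaSchwede}.

\begin{theorem}
\label{thm:kunz}
An algebra $R$ essentially of finite type over a field of characteristic zero is regular if and only if $\Omega^*_R$ has finite projective dimension, if and only if $\Omega^*_R$ has finite injective dimension.
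\end{theorem}

The second, proved in Section~\ref{sec:resolutions}, applies in particular to any resolution of singularities of the irreducible components of $\Spec R$.

\begin{theorem}
\label{thm:resolution}
Let $R$ be a finitely generated algebra over a field $k$ of characteristic zero. Let $Y\to \Spec R$ be a proper surjective morphism, where $Y$ is smooth over $k$ and each component of $Y$ is generically finite over its image. Then for $N\gg0$ the $R$-complex
\[
\bigoplus_{m=0}^{N}\RG\big(Y,(\Omega_Y^1)^{\otimes m}\big)
\]
is a strong generator for $\dbcat(\rmod R)$.
\end{theorem}

Dey and Lank~\cite{DL} showed that generators push forward to generators along such morphisms. What is new is that the tensor powers of $\Omega^1_Y$ generate $\dbcat(\coh Y)$. The proof shows this also for each smooth projective variety whose canonical or anticanonical bundle is big; see Theorem~\ref{thm:cotangent}. The case where that bundle is ample follows from a theorem of Orlov~\cite{Orlov}.

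\section{K\"ahler differentials and generators}
\label{sec:kahler}
From now on $k$ is a field of characteristic zero. Complexes and differential graded (DG) algebras are graded homologically.

\subsection{Generators}
\label{ss:generators}
For a ring or DG algebra $A$ and an object $G$ of its derived category, $\thick_A(G)$ denotes the smallest thick subcategory containing $G$. For a Noetherian ring $R$, an object $G$ of $\dbcat(\rmod R)$ is a generator if $\thick_R(G)=\dbcat(\rmod R)$. A module generates $\rmod R$ if it lies in no proper subcategory that is closed under summands and has the two-out-of-three property for short exact sequences. We use three known facts.
\begin{enumerate}[\quad\rm(a)]
\item If the residue field $\kappa(\fp)$ is in $\thick_{R_\fp}(G_\fp)$ for each $\fp\in\Spec R$, then $G$ generates $\dbcat(\rmod R)$; see \cite[Corollary~1.10]{BILMP}.
\item A module that generates $\dbcat(\rmod R)$ and has $R$ as a summand generates $\rmod R$; see \cite[Theorem~1]{KS}.
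\item If $R$ is essentially of finite type over a field, then $\dbcat(\rmod R)$ has a strong generator~\cite{IT16,Aoki}. Hence each of its generators is strong, and is a strong generator for the quotient $\dsing(R)$ as well.
\end{enumerate}

\subsection{Derivatives of an ideal}
\label{ss:derivatives}
Let $K$ be a field containing $k$, and let $Q=K[\![x_1,\dots,x_e]\!]$, with maximal ideal $\fn$. Write $\partial_i$ for $\partial/\partial x_i$. Given an ideal $I$ of $Q$, let $\partial I$ be the ideal generated by $I$ and the elements $\partial_if$, for $f\in I$ and $1\le i\le e$.

Let $(R,\fm)$ be a local algebra essentially of finite type over $k$. A \emph{minimal presentation} of its completion is an isomorphism of $k$-algebras $\widehat R\cong Q/I$ with $I\subseteq\fn^2$. One exists, because $\widehat R$ has a coefficient field containing $k$; see \cite[Theorem~28.3]{Matsumura}.

\begin{lemma}
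\label{lem:top}
Let $\widehat R\cong Q/I$ be a minimal presentation and set $r=\rank_K(\Omega^1_R\otimes_RK)$. Then $\Omega^r_R$ is nonzero and its completion is annihilated by $\partial I$.
\end{lemma}

\begin{proof}
Let $\fd\subseteq\fm$ be the ideal generated by the entries of a minimal presentation matrix of $\Omega^1_R$. Then $\Omega^r_R\cong R/\fd$, and $\Omega^1_R/\fd\Omega^1_R$ is free of rank $r$ over $R/\fd$.

Fix $n\ge1$ and set $S_n=R/(\fd+\fm^n)$. As $d(\fm^{n+1})\subseteq\fm^n\Omega^1_R$, the module $\Omega^1_R\otimes_RS_n$ can be computed from the $k$-algebra $R/\fm^{n+1}\cong Q/(I+\fn^{n+1})$, which is a quotient of $K[x_1,\dots,x_e]$. This gives a surjection
\[
(\Omega_{K/k}\otimes_KS_n)\oplus\bigoplus_{i=1}^eS_n\,dx_i\lra\Omega^1_R\otimes_RS_n
\]
whose kernel is generated by the classes of $df$, for $f\in I$. The coefficient of $dx_i$ in $df$ is the image of $\partial_if$.

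For $n=1$ the kernel is zero, as $I\subseteq \fn^2$, so $r=\rank_K\Omega_{K/k}+e$. Thus for each $n$ the map is a surjection between free modules of the same finite rank, and hence is bijective. Therefore $\partial_if$ maps into $(\fd+\fm^n)\widehat R$ for all $n$, and so into $\fd\widehat R$.
\end{proof}

The next lemma is the heart of the matter. The extensions in its proof are components of the Atiyah class. Traces of products of Atiyah classes are a classical tool~\cite{ALJ}, and the splitting used at the end is familiar from representation theory~\cite{BC}.

\begin{lemma}
\label{lem:trace}
Let $L$ be a field of characteristic zero, $T$ a commutative $L$-algebra, and $M$ a $T$-module with $0<\rank_LM<\infty$. Assume that there are elements $x_1,\dots,x_h$ in $T$ and $L$-derivations $D_1,\dots,D_h\colon T\to T/\ann M$ with $D_i(x_j)=\delta_{ij}$. Then $\Ext^h_T(M,M)\ne0$.
\end{lemma}

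\begin{proof}
Let $E_i$ be the vector space $M\oplus M$, on which $t\in T$ acts by
\[
t\cdot(u,v)=(tu,\;tv+D_i(t)u)\,.
\]
By the Leibniz rule $E_i$ is a $T$-module. It is an extension of $M$ by $M$; let $\alpha_i\in\Ext^1_T(M,M)$ be its class. We claim that the Yoneda product $\alpha=\alpha_1\cdots\alpha_h$ is nonzero.

Restrict scalars along the map $P=L[X_1,\dots,X_h]\to T$ sending $X_j$ to $x_j$. View $P$ as a Hopf algebra with each $X_j$ primitive, so that tensor products over $L$, and duals, of $P$-modules are $P$-modules. Let $V_i$ be the space $L\oplus L$ with $X_j(a,b)=(0,\delta_{ij}a)$, and let $\xi_i\in\Ext^1_P(L,L)$ be its class. The algebra $\Ext_P(L,L)$ is the exterior algebra on $\xi_1,\dots,\xi_h$, so $\xi=\xi_1\cdots\xi_h$ is nonzero. As an extension of $P$-modules, $E_i$ is $V_i\otimes_LM$. Thus $\alpha$ restricts to $\xi\otimes_LM$.

Set $M^\vee=\Hom_L(M,L)$. The coevaluation and the trace, $L\to M\otimes_LM^\vee\to L$, are $P$-linear, and their composite is multiplication by $\rank_LM$, which is invertible in $L$. Hence $\xi$ is a retract of $\xi\otimes_LM\otimes_LM^\vee$. It follows that $\xi\otimes_LM\ne0$, and so $\alpha\ne0$.
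\end{proof}

\begin{proposition}
\label{prp:infinite}
Let $J$ be a nonzero ideal of $Q$, and let $M$ be a nonzero finitely generated $Q$-module annihilated by $\partial J$. Then the projective dimension and the injective dimension of $M$ over $Q/J$ are infinite.
\end{proposition}

\begin{proof}
Set $h=e-\dim M$. A $K$-linear change of variables does not affect $\partial J$. Since $K$ is infinite, we may thus assume that $x_{h+1},\dots,x_e$ is a system of parameters for $M$. Then $Q/\ann M$ is finite over $A=K[\![x_{h+1},\dots,x_e]\!]$, and $\dim M=\dim A$. So, writing $L$ for the field of fractions of $A$, the $L$-vector space $M'=M\otimes_AL$ is nonzero and of finite rank.

Set $T=(Q/J)\otimes_AL$; it is a localization of $Q/J$. The derivations $\partial_1,\dots,\partial_h$ are $A$-linear and map $J$ into $\ann M$, so they induce $L$-derivations $T\to T/\ann M'$. Lemma~\ref{lem:trace} yields $\Ext^h_T(M',M')\ne0$. Hence there is a prime $\fq$ of $Q$, in the support of $M$ and with $\fq\cap A=0$, such that
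\[
\Ext^h_{(Q/J)_\fq}(M_\fq,M_\fq)\ne0\,.
\]
The ring $Q/\fq$ is a finite extension of $A$, so $\fq$ has height $h$. As $Q$ is a domain and $J\ne0$, the dimension of $(Q/J)_\fq$ is less than $h$. If $M$ had finite projective or injective dimension over $Q/J$, the corresponding dimension of $M_\fq$ would be at most the depth of $(Q/J)_\fq$, by the formulas of Auslander--Buchsbaum and Bass~\cite[Theorems 1.3.3 and 3.1.17]{BH}. This contradicts the nonvanishing above.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kunz}]
The ring $R$ has finite Krull dimension, so if it is regular it has finite global dimension. Suppose that $R_\fp$ is not regular, and choose a minimal presentation $Q/I$ of its completion; then $I\ne0$. Lemma~\ref{lem:top} and Proposition~\ref{prp:infinite} show that a summand of the completion of $\Omega^*_{R_\fp}=(\Omega^*_R)_\fp$ has infinite projective and injective dimension. The same then holds for the $R$-module $\Omega^*_R$.
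\end{proof}

\subsection{Cones and dominant rings}
\label{ss:cones}
An ideal $J$ of $Q$ is \emph{quasi-homogeneous} if it is generated by polynomials that are homogeneous for some assignment of positive integer weights to $x_1,\dots,x_e$. We say that a local algebra $R$, essentially of finite type over $k$, \emph{deforms to a cone} if $\widehat R$ has a minimal presentation $Q/I$ with
\[
I=J+(f_1,\dots,f_c)\,,
\]
where $J$ is quasi-homogeneous and $f_1,\dots,f_c$ is a regular sequence on $Q/J$. No homogeneity is required of the $f_j$, and $c=0$ is allowed. The case $J=0$ is that of complete intersections.

A local ring $R$ is \emph{dominant}~\cite{Takahashi} if its residue field is in $\thick_R(R\oplus X)$ for each $X$ in $\dbcat(\rmod R)$ that is not perfect.

For an algebra $A$ over $K[x_1,\dots,x_e]$, write $\Kos(A)$ for the Koszul complex on $x_1,\dots,x_e$. It is the exterior algebra over $A$ on elements $y_1,\dots,y_e$ of degree one, with $dy_i=x_i$.

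\begin{proposition}
\label{prp:builds}
Let $I=J+(f_1,\dots,f_c)$, where $J$ is quasi-homogeneous and $f_1,\dots,f_c\in\fn$ is a regular sequence on $Q/J$, and set $R=Q/I$. If $M$ is a nonzero finitely generated $Q$-module annihilated by $\partial I$, then $K$ is in $\thick_R(\Kos(R)\otimes_RM)$.
\end{proposition}

\begin{proof}
Set $W=\Kos(R)\otimes_RM$. This is a DG module over $\Kos(R)$ whose homology is nonzero and of finite rank over $K$. Let $w_1,\dots,w_e$ be the weights, let $J_0\subseteq K[x]$ be the homogeneous ideal with $J=J_0Q$, and set $B=\Kos(K[x]/J_0)$. Write $f_j=\sum_ia_{ji}x_i$ and set $z_j=\sum_ia_{ji}y_i$, so that $dz_j=f_j$ in $\Kos(Q)$. Let $\Lambda$ be the exterior algebra over $K$ on elements $\zeta_1,\dots,\zeta_c$ of degree one, with zero differential. There is a morphism of DG algebras
\[
\varphi\colon B\otimes_K\Lambda\lra\Kos(R)
\]
that is the natural map on $B$ and sends $\zeta_j$ to $z_j$.

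\medskip
\emph{Step} 1. The map $\varphi$ is a quasi-isomorphism.

The map $B\to\Kos(Q/J)$ is a quasi-isomorphism, since $Q/J$ is the completion of $K[x]/J_0$ at $(x)$. Let $U$ be obtained from $\Kos(Q/J)$ by adjoining exterior variables $u_1,\dots,u_c$ with $du_j=f_j$. The assignment $\zeta_j\mapsto z_j-u_j$ defines an isomorphism $\Kos(Q/J)\otimes_K\Lambda\to U$. The map $U\to\Kos(R)$ sending each $u_j$ to zero is a quasi-isomorphism, as the $f_j$ form a regular sequence on $Q/J$. The composite of these three maps is $\varphi$.

\medskip
View $W$ as a DG module over $B\otimes_K\Lambda$, and over $\Lambda$, through $\varphi$. Let $W_0$ be the DG $\Lambda$-module $W$, viewed over $B\otimes_K\Lambda$ through the map $B\otimes_K\Lambda\to\Lambda$ induced by the augmentation $B\to K$.

\medskip
\emph{Step} 2. The DG modules $W$ and $W_0$ are isomorphic in the derived category of $B\otimes_K\Lambda$.

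Set $C=\Kos(Q/\partial I)$; the action of $\Kos(R)$ on $W$ factors through $C$. Let $\Delta=K[t]\oplus K[t]\,dt$ be the de Rham algebra of the line, with $dt$ in degree $-1$. Since $\Kos(K[x])$ is the free graded-commutative algebra on the $y_i$ and their boundaries, there is a morphism of DG algebras $\Phi\colon\Kos(K[x])\to\Delta\otimes_KC$ with
\[
\Phi(y_i)=t^{w_i}y_i\qquad\text{and}\qquad \Phi(x_i)=t^{w_i}x_i+w_it^{w_i-1}dt\,y_i\,.
\]
If $g\in J_0$ is homogeneous of weight $w$, then Taylor's formula and $(dt)^2=0$ give
\[
\Phi(g)=t^wg+t^{w-1}dt\sum_{i}w_i(\partial_ig)\,y_i=0\,,
\]
because $g$ and its partial derivatives are in $\partial I$. Thus $\Phi$ factors through $B$. Extend it to $B\otimes_K\Lambda$ by $\Phi(\zeta_j)=z_j$. In this way $\Delta\otimes_KW$ becomes a DG module over $B\otimes_K\Lambda$. Setting $dt=0$, and $t=0$ or $t=1$, defines morphisms of DG modules
\[
W_0\longleftarrow\Delta\otimes_KW\lra W\,.
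\]
They are quasi-isomorphisms, for $K\to\Delta$ is one in characteristic zero.

\medskip
\emph{Step} 3. The field $K$ is in $\thick_\Lambda(W)$.

This is clear if $c=0$, so assume $c\ge1$. The graded module $\Ext_\Lambda(K,W)$ is finitely generated over the polynomial ring $\Ext_\Lambda(K,K)=K[\chi_1,\dots,\chi_c]$. It is the homology of
\[
E=\Big(W\otimes_KK[\chi_1,\dots,\chi_c],\ d+\sum_j\zeta_j\chi_j\Big)\,.
\]
By a theorem of Carlson and Iyengar~\cite[Theorem~4.4]{CI}, if $X$ and $X'$ are DG $\Lambda$-modules with homology of finite rank, and the support of $\Ext_\Lambda(K,X)$ is contained in that of $\Ext_\Lambda(K,X')$, then $X$ is in $\thick_\Lambda(X')$. It thus suffices to prove that $\Ext_\Lambda(K,W)$ has zero annihilator.

Suppose that it is annihilated by a nonzero homogeneous polynomial $p$. Since $K$ is infinite, after a $K$-linear change of the $f_j$, and the corresponding changes of the $z_j$, $\zeta_j$ and $\chi_j$, we may assume that $p(1,0,\dots,0)\ne0$. Let $\Lambda_1\subseteq\Lambda$ be the subalgebra generated by $\zeta_1$. The homology of $E/(\chi_2,\dots,\chi_c)E$ is $\Ext_{\Lambda_1}(K,W)$. Factoring out $\chi_2,\dots,\chi_c$ one at a time and using the long exact sequences in homology, one sees that this module is finitely generated over $K[\chi_1]$ and annihilated by a power of $p(\chi_1,0,\dots,0)$. It therefore has finite rank over $K$.

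The element $f_1$ is nonzero; set $H=Q/(f_1)$. Step~1, applied to the ideal $(f_1)$, shows that $\Lambda_1\to\Kos(H)$ is a quasi-isomorphism. By the self-duality of the Koszul complex, $W=\Kos(H)\otimes_HM$ is a shift of $\Hom_H(\Kos(H),M)$. So, up to a shift, adjunction gives
\[
\Ext_{\Lambda_1}(K,W)\cong\Ext_{\Kos(H)}(K,W)\cong\Ext_H(K,M)\,.
\]
Hence $M$ has finite injective dimension over $H$. As $\partial(f_1)\subseteq\partial I$, this contradicts Proposition~\ref{prp:infinite}.

\medskip
To conclude, restrict along $B\otimes_K\Lambda\to\Lambda$. Steps 2 and 3 show that $K$ is in $\thick_{B\otimes\Lambda}(W)$. By Step~1 restriction along $\varphi$ is an equivalence of derived categories, so $K$ is in $\thick_{\Kos(R)}(W)$. Restricting along $R\to\Kos(R)$ completes the proof.
\end{proof}

\begin{remark}
Herzog~\cite{Herzog} showed that the Koszul homology of a graded ring is represented by cycles whose coefficients are Jacobian determinants; Herzog and Huneke~\cite{HH} used this, and the ideal $\partial I$, to study Golod rings. Step~2 is a version of that phenomenon for DG algebras. It has no analogue for the $f_j$, since a power series $f$ need not lie in $\fn\,\partial(f)$. This is why Lemma~\ref{lem:trace} is needed.
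\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\Omega^0_R=R$, by \ref{ss:generators} it suffices to prove that $\kappa(\fp)$ is in the thick subcategory generated by $(\Omega^*_R)_\fp=\Omega^*_{R_\fp}$, for each $\fp$. We may thus assume that $R$ is local, with residue field $K$.

Suppose that $R$ deforms to a cone, and let $\widehat R\cong Q/I$ be as in \ref{ss:cones}. Set $M=\Omega^r_R$, with $r$ as in Lemma~\ref{lem:top}. That lemma and Proposition~\ref{prp:builds} show that $K$ is in the thick subcategory generated by $\Kos(\widehat R)\otimes_{\widehat R}\widehat M$, over $\widehat R$ and hence over $R$. As a complex of $R$-modules, this is quasi-isomorphic to the Koszul complex of $M$ on a minimal generating set of $\fm$, which is in $\thick_R(M)$.

Suppose that $R$ is dominant. If it is regular, then $K$ is in $\thick_R(R)$. If not, $\Omega^*_R$ is not perfect, by Theorem~\ref{thm:kunz}, so $K$ is in $\thick_R(R\oplus\Omega^*_R)=\thick_R(\Omega^*_R)$.
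\end{proof}

It follows that differential forms test finiteness of homological dimensions, as Frobenius pushforwards do in prime characteristic.

\begin{corollary}
Let $R$ be as in Theorem~\ref{thm:main} and let $M$ be a finitely generated $R$-module.
\begin{enumerate}[\quad\rm(1)]
\item If $\Tor^R_i(\Omega^*_R,M)=0$ for $i\gg0$, then $M$ has finite projective dimension.
\item If $\Ext_R^i(\Omega^*_R,M)=0$ for $i\gg0$, then $M$ has finite injective dimension.
\end{enumerate}
\end{corollary}

\begin{proof}
In each case the complexes that satisfy the stated vanishing in place of $\Omega^*_R$ form a thick subcategory. It contains $R/\fm$ for each maximal ideal $\fm$, by the theorem. So the dimension in question is finite over each $R_\fm$, and then it is at most $\dim R$.
\end{proof}

\begin{remark}
\label{rem:examples}
Let $A$ be a finitely generated positively graded algebra with $A_0=k$, and let $A'$ be a smooth $k$-algebra. The localization of $A\otimes_kA'$ at a prime containing $A_{>0}$ deforms to a cone, with $c=0$. Every local ring of the following algebras has this form, so Theorem~\ref{thm:main} applies to them.
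\begin{enumerate}[\quad\rm(1)]
\item Quotients of polynomial rings by monomial ideals: invert the variables outside the prime.
\item Normal affine semigroup rings: invert the monomials outside the prime.
\item Rings defined by the minors of a given size of a generic matrix: inverting an entry yields the tensor product of a smaller such ring and a smooth algebra, and one iterates.
\end{enumerate}
The theorem also applies to each positively graded algebra that is locally complete intersection away from its irrelevant ideal. Dominant rings include Burch rings and Cohen--Macaulay local rings of minimal multiplicity with infinite residue field; see \cite{Takahashi}.
\end{remark}

\begin{remark}
\label{rem:charp}
Theorems \ref{thm:main} and \ref{thm:kunz} fail in each characteristic $p>0$, even for normal hypersurfaces. For $R=\mathbb F_p[x,y,z]/(xy-z^p)$, the module $\Omega^*_R$ is a direct sum of copies of $R$, $R^2/R(y,x)$ and $R/(x,y)$. These have finite projective dimension, but $R$ is not regular.
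\end{remark}

\section{Resolutions of singularities and generators}
\label{sec:resolutions}
In this section $Y$ is a connected separated smooth scheme of finite type over $k$, of dimension $n$, and $\omega=\bigwedge^n\Omega^1_Y$. We write $\dqc(Y)$ for its unbounded derived category of quasi-coherent sheaves. Theorem~\ref{thm:resolution} is deduced from the case $a=0$ of the result below. The cases $a>0$ and $a<0$ cover projective varieties with $\omega$, respectively $\omega^{-1}$, big.

\begin{theorem}
\label{thm:cotangent}
Assume that for some integer $a$ there are global sections $s_0,\dots,s_n$ of $\omega^{a}$ such that $s_0\ne0$ and $s_1/s_0,\dots,s_n/s_0$ are algebraically independent over $k$. Then for $N\gg0$ the sheaf $\bigoplus_{m=0}^N(\Omega^1_Y)^{\otimes m}$ generates $\dbcat(\coh Y)$.
\end{theorem}

The case $n=0$ is trivial, so assume $n\ge1$. The proof uses bundles of formal coordinates, a standard construction in formal geometry.

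\subsection{Frames}
\label{ss:frames}
Fix an integer $\ell\ge1$ and set $A_\ell=A[t_1,\dots,t_n]/(t)^{\ell+1}$ for each $k$-algebra $A$. A \emph{frame} over $A$ is a morphism $\phi\colon\Spec A_\ell\to Y$ for which the induced map $\phi_0^*\Omega^1_Y\to(t)/(t)^2$ is bijective, where $\phi_0$ is the restriction of $\phi$ to $t=0$. Frames are parametrized by an open subscheme $P$ of a jet scheme of $Y$.

Let $G$ be the group of automorphisms of $k_\ell$ preserving $(t)$. It is an affine algebraic group, and an extension of $\mathrm{GL}_n$ by a unipotent group. The map $\rho\colon P\to Y$ sending $\phi$ to $\phi_0$ is a $G$-torsor, trivialized by any system of \'etale coordinates; in particular it is affine. The vector bundle associated with the representation $(t)/(t)^2$ is $\Omega^1_Y$.

Since $d((t)^{\ell+1})$ has coefficients in $(t)^\ell$, a frame identifies the pullback of $\Omega^1_Y$ to $\Spec A_{\ell-1}$ with the free module on $dt_1,\dots,dt_n$. So it trivializes the pullback of $\omega^a$, and each $s_i$ determines an element of $A_{\ell-1}$. This defines a morphism
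\[
\theta\colon P\lra\mathbb A
\]
to the affine space whose $A$-valued points are $(A_{\ell-1})^{n+1}$.

\begin{lemma}
\label{lem:fibers}
Assume that $k$ is algebraically closed. If $\ell$ is large enough, then the fibers of $\theta$ over closed points are affine.
\end{lemma}

\begin{proof}
Locally on $Y$, choose \'etale coordinates, with partial derivatives $\partial_1,\dots,\partial_n$, and a generator $\sigma$ of $\omega^a$. Write $s_i=g_i\sigma$ and consider the Wronskian
\[
\det\big(g_i,\ \partial_1g_i,\ \dots,\ \partial_ng_i\big)_{0\le i\le n}=g_0^{n+1}\det\big(\partial_j(g_i/g_0)\big)_{1\le i,j\le n}\,.
\]
These functions patch to a section $\mathsf w$ of $\omega^{a(n+1)+1}$. It is nonzero, by the Jacobian criterion for algebraic independence. The loci where $\mathsf w$ vanishes to order at least $\ell$ form a descending chain of closed sets with empty intersection, so they are empty for $\ell\gg0$. Fix such an $\ell$.

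Let $Z$ be the fiber of $\theta$ over a closed point. As $\rho$ is affine, it suffices to prove that $\rho(Z)$ is a finite set of closed points. Suppose not. By generic smoothness there is a closed point $\phi\in Z$, and a tangent vector to $Z$ at $\phi$, whose image in the tangent space of $Y$ at $y=\rho(\phi)$ is nonzero. Use $\phi$ to identify $k_\ell$ with $\mcO_{Y,y}/\fm_y^{\ell+1}$. The tangent vector is a frame over $k[\varepsilon]/(\varepsilon^2)$, given on functions by
\[
g\longmapsto g+\varepsilon\sum_jv_j\,\partial_jg\,,\qquad v_j\in\mcO_{Y,y}/\fm_y^{\ell+1}\,,
\]
and at least one $v_j$ is a unit. In the trivialization defined by this frame, $\sigma$ corresponds to a unit of the form $u(1+\varepsilon\lambda)$, where $u$ is the unit defined by $\phi$. Since $\theta$ is constant on $Z$, one gets
\[
\lambda g_i+\sum_jv_j\,\partial_jg_i\equiv0\pmod{\fm_y^\ell}\qquad\text{for } 0\le i\le n\,.
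\]
This is a relation modulo $\fm_y^\ell$ among the columns of the Wronskian matrix, in which one coefficient is a unit. Hence $\mathsf w$ vanishes to order at least $\ell$ at $y$, contrary to the choice of $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cotangent}]
Let $\mathcal V$ be the set of vector bundles $(\Omega^1_Y)^{\otimes m}\otimes\omega^b$, where $m\ge0$ and $b\in\mathbb Z$. We claim that if $F\in\dqc(Y)$ satisfies $\RG(Y,F\otimes V)=0$ for all $V\in\mathcal V$, then $F=0$.

Suppose $F\ne0$. Then $F\lotimes\kappa(y)\ne0$ for some point $y$; see \cite[Lemma~2.12]{Neeman92}. Extend scalars to an algebraic closure of $\kappa(y)$, and pass to the connected component containing a rational point over $y$. This preserves the hypotheses on $Y$ and on $F$, so we may assume that $k$ is algebraically closed and $y$ is closed. Choose $\ell$ as in Lemma~\ref{lem:fibers}.

Each irreducible representation of $G$ factors through $\mathrm{GL}_n$. It is thus a summand of a tensor power of $(t)/(t)^2$, twisted by a power of the determinant. Therefore the vector bundle associated with any finite dimensional representation of $G$ is an iterated extension of summands of bundles in $\mathcal V$. The sheaf $\rho_*\mcO_P$ is associated with the regular representation, so it is an increasing union of such bundles. Cohomology on $Y$ commutes with filtered colimits, whence
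\[
\RG(P,\rho^*F)\cong\RG(Y,F\otimes\rho_*\mcO_P)=0\,.
\]

Choose a closed point $\phi\in P$ over $y$, and let $Z$ be the fiber of $\theta$ through $\phi$. Let $C$ be the Koszul complex on the finitely many global functions on $P$ that define $Z$. It is built from $\mcO_P$, so $\RG(P,\rho^*F\otimes C)=0$. The homology sheaves of $\rho^*F\otimes C$ are quasi-coherent $\mcO_Z$-modules, and $Z$ is affine, so they have no higher cohomology and are determined by their global sections. Since $P$ has finite cohomological dimension, it follows that $\rho^*F\otimes C=0$. However, the derived fiber of this complex at $\phi$ has $F\lotimes\kappa(y)$ as a summand. This contradiction settles the claim.

The claim says that the duals of the bundles in $\mathcal V$ compactly generate $\dqc(Y)$. By \cite[Theorem~2.1]{Neeman96} the smallest thick subcategory containing them consists of all perfect complexes, and so is $\dbcat(\coh Y)$. Dualizing, the same is true of $\mathcal V$. As $\dbcat(\coh Y)$ has a generator~\cite[Theorem~3.1.1]{BVdB}, finitely many members of $\mathcal V$ already generate it. Twisting by $\omega$ is an autoequivalence, so we may assume that $b\ge0$ for each of them. It remains to note that $\omega$ is a summand of $(\Omega^1_Y)^{\otimes n}$.
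\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:resolution}]
The function field of each component of $Y$ has a transcendence basis consisting of images of elements of $R$. So Theorem~\ref{thm:cotangent} applies to that component, with $a=0$ and $s_0=1$. Writing $X$ for the complex in the statement, it follows that for $N\gg0$ the subcategory $\thick_R(X)$ contains $\RG(Y,\mathcal F)$ for every coherent sheaf $\mathcal F$ on $Y$.

Given $\fp\in\Spec R$, choose a closed point $y$ of the fiber over $\fp$, and let $Z\subseteq Y$ be its closure, with the reduced structure. Then $\RG(Y,\mcO_Z)_\fp\cong\kappa(y)$, which is a nonzero finite direct sum of copies of $\kappa(\fp)$. Now \ref{ss:generators} shows that $X$ is a strong generator.
\end{proof}

\begin{remark}
The main question left open is whether $\Omega^*_R$ generates $\dbcat(\rmod R)$ for every algebra $R$ essentially of finite type over $k$. Lemma~\ref{lem:top} and Proposition~\ref{prp:infinite} hold for all such algebras. They show that, after localizing and completing, $\Omega^*_R$ is not perfect over any intermediate ring $Q/J$ with $0\ne J\subseteq I$. What is missing is a way to pass from this to the residue field; in Step~3 of Proposition~\ref{prp:builds} this was provided by the classification of thick subcategories over an exterior algebra. We also have no explicit value for the integer $N$ in Theorem~\ref{thm:resolution}.
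\end{remark}

\begin{thebibliography}{99}

\bibitem{ALJ}
B.~Ang\'eniol and M.~Lejeune-Jalabert, \emph{Calcul diff\'erentiel et classes caract\'eristiques en g\'eom\'etrie alg\'ebrique}, Travaux en Cours 38, Hermann, Paris, 1989.

\bibitem{Aoki}
K.~Aoki, \emph{Quasiexcellence implies strong generation}, J. Reine Angew. Math. \textbf{780} (2021), 133--138.

\bibitem{BILMP}
M.~R. Ballard, S.~B. Iyengar, P.~Lank, A.~Mukhopadhyay, and J.~Pollitz, \emph{High Frobenius pushforwards generate the bounded derived category}, Forum Math. Sigma \textbf{14} (2026), Paper No.~e12.

\bibitem{BC}
D.~J. Benson and J.~F. Carlson, \emph{Nilpotent elements in the Green ring}, J. Algebra \textbf{104} (1986), 329--350.

\bibitem{BVdB}
A.~Bondal and M.~Van den Bergh, \emph{Generators and representability of functors in commutative and noncommutative geometry}, Mosc. Math. J. \textbf{3} (2003), 1--36.

\bibitem{BH}
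W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay rings}, revised edition, Cambridge University Press, 1998.

\bibitem{CI}
J.~F. Carlson and S.~B. Iyengar, \emph{Thick subcategories of the bounded derived category of a finite group}, Trans. Amer. Math. Soc. \textbf{367} (2015), 2703--2717.

\bibitem{DL}
S.~Dey and P.~Lank, \emph{D\'evissage for generation in derived categories}, arXiv:2401.13661.

\bibitem{DLT}
S.~Dey, P.~Lank, and R.~Takahashi, \emph{Strong generation for module categories}, arXiv:2307.13675.

\bibitem{Herzog}
J.~Herzog, \emph{Canonical Koszul cycles}, International Seminar on Algebra and its Applications (M\'exico City, 1991), Soc. Mat. Mexicana, 1992, 33--41.

\bibitem{HH}
J.~Herzog and C.~Huneke, \emph{Ordinary and symbolic powers are Golod}, Adv. Math. \textbf{246} (2013), 89--99.

\bibitem{IT16}
S.~B. Iyengar and R.~Takahashi, \emph{Annihilation of cohomology and strong generation of module categories}, Int. Math. Res. Not. IMRN (2016), 499--535.

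\bibitem{IT19}
S.~B. Iyengar and R.~Takahashi, \emph{Openness of the regular locus and generators for module categories}, Acta Math. Vietnam. \textbf{44} (2019), 207--212.

\bibitem{KS}
H.~Krause and G.~Stevenson, \emph{A note on thick subcategories of stable derived categories}, Nagoya Math. J. \textbf{212} (2013), 87--96.

\bibitem{Kunz}
E.~Kunz, \emph{Characterizations of regular local rings of characteristic $p$}, Amer. J. Math. \textbf{91} (1969), 772--784.

\bibitem{MaSchwede}
L.~Ma and K.~Schwede, \emph{A Kunz-type characterization of regular rings via alterations}, J. Pure Appl. Algebra \textbf{224} (2020), 1124--1131.

\bibitem{Matsumura}
H.~Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem{Neeman92}
A.~Neeman, \emph{The chromatic tower for $D(R)$}, Topology \textbf{31} (1992), 519--532.

\bibitem{Neeman96}
A.~Neeman, \emph{The Grothendieck duality theorem via Bousfield's techniques and Brown representability}, J. Amer. Math. Soc. \textbf{9} (1996), 205--236.

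\bibitem{Orlov}
D.~Orlov, \emph{Remarks on generators and dimensions of triangulated categories}, Mosc. Math. J. \textbf{9} (2009), no.~1.

\bibitem{Takahashi}
R.~Takahashi, \emph{Dominant local rings and subcategory classification}, Int. Math. Res. Not. IMRN (2023), 7259--7318.

\end{thebibliography}

\end{document}
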